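\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} {\itshape #2}\medskip}

\title{Three-dimensional $f(T)$ and Maxwell-$f(T)$ gravity with arbitrary triads: general solution and new black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the general local vacuum solution of three-dimensional $f(T)$ gravity, for arbitrary $f$ and with no assumption on symmetry or on the form of the triad. Where the theory differs from General Relativity, each level surface of the torsion scalar carries a two-dimensional chiral model. No equation relates different surfaces, and the spacetime is recovered from an arbitrary family of chiral fields by linear integration. For Maxwell-$f(T)$ gravity we construct the general analytic solution from unconstrained data. We then classify the stationary circularly symmetric solutions for arbitrary triads, and prove in this generality that an azimuthal electric field excludes the other Maxwell components. Finally, we obtain new static charged and rotating neutral black holes by one quadrature. Unlike the known deformed BTZ solutions with diagonal triads, they have smooth torsion on the whole bifurcate horizon. The neutral ones are not locally anti-de Sitter.
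\end{abstract}

\section{Introduction}

Gravity in three dimensions (3D) is useful because it can be solved. The vacuum Einstein equations say that a gauge connection built from the triad and the spin connection is flat \cite{AT,Witten}, and yet the theory contains the BTZ black hole \cite{BTZ}. It is natural to ask how much of this solvability survives when the action is modified.

The teleparallel formulation \cite{HS,Kawai} describes gravity through torsion, and replacing its Lagrangian $T$ by a nonlinear function gives $f(T)$ gravity \cite{FF07}. This theory is not invariant under local Lorentz transformations of the triad alone. Choosing a triad for a given metric is therefore a physical restriction, and conclusions drawn from one choice need not hold for another.

The circularly symmetric solutions in 3D were studied by Ferraro and Fiorini \cite{FF11} and by Gonz\'alez, Saridakis and V\'asquez \cite{GSV}, using triads adapted to the coordinates. In vacuum they found constant $T$ and metrics of constant curvature. The main result of \cite{GSV} concerns the coupling to a Maxwell field. It consists of static deformations of the charged BTZ solution for $f\propto T^2$ and $f\propto T^{-1}$, with an analysis of their horizons and singularities. That paper also extended Cataldo's no-go theorem \cite{Cataldo} to diagonal triads and their radial boosts, and it left the general triad as an open problem. Later work treated higher dimensions \cite{CGSV}, rotation \cite{NC,NS}, magnetic charge \cite{AGGH} and, for diagonal frames in four or more dimensions, arbitrary $f$ \cite{Azreg}. All these works start from a symmetric metric and a special frame. Without symmetry, the results known to us concern the number of degrees of freedom \cite{LMM,BN} and the characteristics \cite{OINC,IGO}, and do not solve the equations.

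Here we remove both restrictions. We use the gauge connection of \cite{AT,Witten}, which in $f(T)$ gravity takes values in a Lie algebra whose structure constants depend on $T$. Its Bianchi identity imposes algebraic conditions on each level surface of $T$. These conditions turn the equations on the surface into a chiral model, and they are also exactly what is needed to integrate the remaining equations. This gives the general solution in vacuum (Result 1) and the general analytic solution with a Maxwell field (Result 2). In the circularly symmetric setting of \cite{GSV} we obtain a classification for all triads (Result 3) and new black holes (Result 4).

The paper is arranged as follows. Section \ref{model} sets up the field equations and reduces them to the level surfaces of $T$. Section \ref{vacuum} solves the vacuum theory. Section \ref{charged} treats the Maxwell field, first without symmetry and then with circular symmetry. Section \ref{final} discusses the results and their limits.

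\section{3D Teleparallel Gravity and its Maxwell-$f(T)$ Extension}
\label{model}

\subsection{The Model}

As in \cite{GSV}, we take $\eta_{ab}=\mathrm{diag}(1,-1,-1)$ and a vanishing teleparallel spin connection, so that the torsion is $de^a$. All fields, and the function $f$, are smooth.

Let $\bk_0,\bk_1,\bk_2$ be the standard basis of Minkowski space, and define the cross product by $(x\times y)\cdot w=\det(x,y,w)$. Since $\det\eta=1$, the usual identity $x\times(y\times w)=y(x\cdot w)-w(x\cdot y)$ holds. Products of forms are wedge products, so the cross product of two vector-valued 1-forms is symmetric. For the triad $e=e^a\bk_a$ we have
\begin{equation}
\tfrac12\,e\times e=e^1e^2\,\bk_0-e^2e^0\,\bk_1-e^0e^1\,\bk_2,\qquad
\vol=e^0e^1e^2=\tfrac16\,e\cdot(e\times e).
\end{equation}
The Levi-Civita connection is the unique vector-valued 1-form $\Gamma$ with
\begin{equation}
de+\Gamma\times e=0,
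\label{LC}
\end{equation}
and its curvature is $R=d\Gamma+\frac12\Gamma\times\Gamma$. In our gauge $\Gamma$ is also the dual of the contorsion tensor, up to sign. The standard torsion scalar is given by
\begin{equation}
T\,\vol=-e\cdot(\Gamma\times\Gamma).
\label{T}
\end{equation}

We study the action
\begin{equation}
I=\frac1{2\kappa}\int\Big[L(T)-\tfrac14F_{\mu\nu}F^{\mu\nu}\Big]\vol,\qquad L(T)=T+f(T)-2\Lambda,
\label{action}
\end{equation}
with $F$ normalized as in the reduced equations of \cite{GSV}. Three functions of $T$ will recur:
\begin{equation}
\psi=L_T=1+f_T,\qquad V=T\psi-L,\qquad W=2T\psi-L .
\end{equation}
They satisfy $dV=T\,d\psi$ and $W=V+T\psi$. Throughout we assume $\psi\neq0$, that is, a finite effective gravitational coupling.

Define the vector $H$ by $F=\frac12H\cdot(e\times e)$. Appendix \ref{appA} checks (\ref{T}) and derives the field equations
\begin{gather}
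d(\psi\Gamma)+\tfrac12\psi\,\Gamma\times\Gamma-\tfrac14V\,e\times e=\tau,\qquad
\tau=\tfrac12\Big[HF-\tfrac14(H\cdot H)\,e\times e\Big],
\label{field}\\
dF=0,\qquad d(H\cdot e)=0 .
\label{maxwell}
\end{gather}
The 2-form $\tau$ is dual to the Maxwell stress tensor. That tensor is symmetric, and it is conserved when (\ref{maxwell}) holds. In our notation these two facts read
\begin{equation}
e\times\tau=0,\qquad d\tau+\Gamma\times\tau=0 .
\label{cons}
\end{equation}

On an open set where $d\psi=0$ we also have $dV=0$. There (\ref{field}) is the Einstein equation with cosmological constant $V/(2\psi)$ and a rescaled coupling, so the metrics are those of General Relativity. The union of these open sets and the set $\{d\psi\neq0\}$ is dense. The problem is therefore to solve the theory where $d\psi\ne0$.

\subsection{Reduction to the level surfaces of $T$}
\label{levels}

On pairs of vectors define the $T$-dependent bracket
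\begin{equation}
[(x,y),(x',y')]=\Big(\frac{x\times y'+y\times x'}{\psi},\ \frac{y\times y'}{\psi}-\frac V2\,x\times x'\Big).
\label{bracket}
\end{equation}
It obeys the Jacobi identity, because it is $\psi^{-1}$ times the cross product of $y+\epsilon x$ and $y'+\epsilon x'$, where $\epsilon$ is a formal scalar with $\epsilon^2=-V\psi/2$. Put
\begin{equation}
\cA=(e,\psi\Gamma),\qquad \cR=d\cA+\tfrac12[\cA,\cA].
\end{equation}
Then (\ref{LC}) and (\ref{field}) combine into
\begin{equation}
\cR=(0,\tau).
\label{curv}
\end{equation}
When we differentiate $\cR$, the Jacobi identity removes the cubic terms as usual, but the derivatives of the coefficients in (\ref{bracket}) remain. Using $dV=T\,d\psi$ we get
\begin{equation}
d\cR+[\cA,\cR]=-d\psi\wedge\Big(\psi^{-1}\,\Gamma\times e,\ \tfrac12\Gamma\times\Gamma+\tfrac14T\,e\times e\Big).
\label{bianchi}
\end{equation}
This identity holds for any 1-forms $e,\Gamma$ and any function $T$. (For the tensorial Bianchi identities of $f(T)$ gravity see \cite{GG}.)

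On a solution, the left side of (\ref{bianchi}) equals $(\psi^{-1}e\times\tau,\ d\tau+\Gamma\times\tau)$, which vanishes by (\ref{cons}). Suppose $d\psi\neq0$. Label the level surfaces of $T$ by a coordinate $s$, and let a bar denote restriction to them. We obtain
\begin{equation}
\bar\Gamma\times\bar e=0,\qquad \bar\Gamma\times\bar\Gamma=-\tfrac12T\,\bar e\times\bar e .
\label{alg}
\end{equation}
Given (\ref{alg}), the restriction of (\ref{curv}) is equivalent to
\begin{equation}
\bar d\bar e=0,\qquad \psi\,\bar d\bar\Gamma=\tfrac14W\,\bar e\times\bar e+\bar\tau .
\label{leaf}
\end{equation}

Conditions (\ref{alg}) have a consequence that we shall use several times. Write
\begin{equation}
e=\bar e+U\,ds,\qquad \psi\Gamma=\psi\bar\Gamma+Z\,ds,\qquad \xi=(U,Z).
\label{split}
\end{equation}
Then $\vol=\frac12ds\wedge U\cdot(\bar e\times\bar e)$, and (\ref{alg}) gives
\begin{equation}
e\cdot(\Gamma\times\Gamma)=ds\wedge\Big[U\cdot(\bar\Gamma\times\bar\Gamma)+2\psi^{-1}Z\cdot(\bar\Gamma\times\bar e)\Big]=-T\,\vol .
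\label{auto}
\end{equation}
So we may treat $T$ as a prescribed function of $s$. If (\ref{LC}) and (\ref{alg}) hold, it is automatically the torsion scalar of $e$.

To solve (\ref{alg}), take coordinates $u,v$ on the surfaces and a vector $w$ independent of $e_u,e_v$. Expand $\Gamma_i=S^j{}_i\,e_j+c_iw$, with $i,j\in\{u,v\}$. The first condition becomes
\begin{equation}
(\mathrm{tr}\,S)\,e_u\times e_v+c_u\,w\times e_v-c_v\,w\times e_u=0 .
\end{equation}
The three cross products are linearly independent, whatever the causal type of the surface. Hence $c_i=0$ and $\mathrm{tr}\,S=0$. The second condition gives $\det S=-T/2$, and so $S^2=T/2$.

For $T\neq0$ let $\mu=\sqrt{T/2}$, and choose local functions $z_\pm$ with $\bar dz_\pm\neq0$ and $\bar dz_\pm\circ S=\pm\mu\,\bar dz_\pm$. For $T>0$ they are first integrals of the two eigendirections of $S$. For $T<0$ they are complex conjugate isothermal coordinates.\footnote{They depend smoothly on $s$ by the complex Frobenius theorem \cite{Nirenberg}: if a complex vector field on a 3-manifold and its conjugate are independent and span an integrable distribution, it is locally a multiple of $\partial/\partial z^*$ in suitable coordinates $(z,s)\in\mathbb C\times\mathbb R$. For analytic fields, the Cauchy--Kovalevskaya theorem gives analytic $z_\pm$ for either sign of $T$.} Define $u,v$ by $z_\pm=v\pm\mu u$. Then $S\partial_v=\partial_u$ and $S\partial_u=\frac12T\partial_v$. Since $\bar d\bar e=0$, there is locally a vector $X(u,v,s)$ with
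\begin{equation}
\bar e=X_u\,du+X_v\,dv,\qquad \bar\Gamma=\tfrac12T\,X_v\,du+X_u\,dv .
\label{normal}
\end{equation}
These forms satisfy (\ref{alg}) identically, and (\ref{leaf}) reduces to
\begin{equation}
X_{uu}-\frac T2\,X_{vv}=\frac{W}{2\psi}\,X_u\times X_v+\frac{\tau_{uv}}{\psi}.
\label{master}
\end{equation}
The remaining coordinate freedom on the surfaces is $z_\pm\to\tilde z_\pm(z_\pm,s)$.

\section{3D $f(T)$ Gravity}
\label{vacuum}

\subsection{General Solution}

In vacuum, (\ref{master}) becomes
\begin{equation}
X_{uu}-\frac T2\,X_{vv}=\Big(T-\frac{L}{2L_T}\Big)\,X_u\times X_v .
\label{Heq}
\end{equation}
The coefficients are constant on each surface, and there is no $s$-derivative. This is the pseudodual form of the principal chiral model \cite{ZM,Nappi}. Indeed, for $WT\neq0$ put $j=W\bar\Gamma/(\psi T)$. Equation (\ref{Heq}) and the identity $X_{uv}=X_{vu}$ become
\begin{equation}
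\bar dj+\tfrac12\,j\times j=0,\qquad \partial_uj_u-\tfrac12T\,\partial_vj_v=0 .
\end{equation}
Minkowski space with the cross product is the Lie algebra $\mathfrak{sl}(2,\mathbb R)$. Thus $j=h^{-1}\bar dh$, where $h$ is a wave map ($T>0$) or a harmonic map ($T<0$) into $SL(2,\mathbb R)$. This is a classical integrable system \cite{Pohlmeyer,ZM}. For $W=0$ equation (\ref{Heq}) is linear.

We now show that the other field equations put no restriction on $X$. Let $D$ be a simply connected surface and $T(s)$ any function. Take any smooth family $(\bar e,\bar\Gamma)$ of solutions of (\ref{alg}) and (\ref{leaf}) on $D$, with $\tau=0$ and $\bar e$ of rank two. The $ds$-components of (\ref{curv}) are
\begin{equation}
\bar D\xi\equiv\bar d\xi+[\bar\cA,\xi]=\partial_s\bar\cA ,
\label{lin}
\end{equation}
or explicitly
\begin{equation}
\bar dU+\bar\Gamma\times U+\psi^{-1}\bar e\times Z=\partial_s\bar e,\qquad
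\bar dZ+\bar\Gamma\times Z-\tfrac12V\,\bar e\times U=\partial_s(\psi\bar\Gamma).
\label{lin2}
\end{equation}
On each surface $\bar\cA$ is flat: $\bar d\bar\cA+\frac12[\bar\cA,\bar\cA]=0$. Differentiating this relation in $s$, including the coefficients of the bracket, gives
\begin{equation}
\bar D(\partial_s\bar\cA)=\frac{d\psi}{ds}\Big(\psi^{-1}\bar\Gamma\times\bar e,\ \tfrac12\bar\Gamma\times\bar\Gamma+\tfrac14T\,\bar e\times\bar e\Big)=0,
\label{compat}
\end{equation}
where the last step is (\ref{alg}). This is precisely the compatibility condition of (\ref{lin}).

To integrate, fix a point $o\in D$. By flatness there is a unique invertible $6\times6$ matrix $G$, smooth in $s$, with
\begin{equation}
\bar dG=G\,\mathrm{ad}\bar\cA,\qquad G(o,s)=1 .
\end{equation}
Equation (\ref{lin}) reads $\bar d(G\xi)=G\,\partial_s\bar\cA$, and (\ref{compat}) says that the right side is closed. All its solutions are therefore
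\begin{equation}
(U,Z)=G^{-1}\Big[\xi_o(s)+\int_o^{(u,v)}G\,\partial_s\bar\cA\Big],
\label{quad}
\end{equation}
with $\xi_o(s)$ arbitrary. With (\ref{split}) we now have $\cR=0$. Wherever $\det(e_u,e_v,U)\neq0$, the form $e$ is a triad and $\Gamma$ is its Levi-Civita connection. By (\ref{auto}) its torsion scalar is $T(s)$, so it solves the theory. Since $U(o,s)$ is free, the determinant can always be made nonzero near the curve $\{o\}\times\{\text{all }s\}$. Together with section \ref{levels}, this proves the following.

\result{1}{Let $f$ be arbitrary. Take any function $T(s)$ with $\psi\neq0$, any smooth one-parameter family $X(u,v,s)$ of solutions of (\ref{Heq}) with $X_u\times X_v\neq0$, and any $\xi_o(s)$. Then
\[
e=X_u\,du+X_v\,dv+U\,ds,
\]
with $U$ given by (\ref{quad}), solves the vacuum equations wherever it is invertible, and its torsion scalar is $T(s)$. Conversely, every vacuum solution has this form near every point where $\psi T\neq0$ and $d\psi\neq0$. If (\ref{Heq}) is replaced by its coordinate-free form (\ref{alg}), (\ref{leaf}), the statement also covers $T=0$.}

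For $T>0$, equation (\ref{Heq}) is a semilinear wave equation. Its data $X_u,X_v$ on $u=0$ are six free functions of $(v,s)$, and the coordinate freedom accounts for two of them. Four functions of two variables remain, which corresponds to two degrees of freedom. This agrees with the generic Hamiltonian count of \cite{LMM,BN} in three dimensions.

\subsection{An explicit inhomogeneous family}
\label{example}

The surfaces of constant curvature give a simple illustration. Let $n$ range over the future hyperboloid $n\cdot n=1$, and on an interval where $s,W,L\neq0$ set
\begin{equation}
T=-2s^2,\qquad b(s)=\frac{4s\psi}{W},\qquad \bar e=b\,dn,\qquad \bar\Gamma=sb\;n\times dn .
\label{ex1}
\end{equation}
Let $c(s)$ be an arbitrary vector function, and put $c_\perp=c-(c\cdot n)n$ and $\nu=(1+sb)^{-1}db/ds$. Appendix \ref{appB} checks that (\ref{ex1}) solves (\ref{alg}) and (\ref{leaf}), and that (\ref{lin2}) is solved by
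\begin{equation}
U=(\nu+c\cdot n)\,n+(1+sb)\,c_\perp,\qquad Z=\tfrac12Vb\;n\times c .
\label{ex2}
\end{equation}
Hence, for any $f$, we have the vacuum metric
\begin{equation}
g=(\nu+c\cdot n)^2ds^2+\big[b\,dn+(1+sb)\,c_\perp\,ds\big]^2,
\label{ex3}
\end{equation}
where the last square is taken with $\eta$. For $c=0$ and $\nu\neq0$ it is an open Friedmann universe, with a frame of the type used in \cite{HJKP}. For $c\neq0$ it resembles the Stephani universes \cite{Stephani}.

Suppose $\nu\neq0$ and $d\psi\neq0$. Choose $c=0$ for $s\le s_1$, and $c$ timelike with $\nu\,c\cdot n>0$ for $s>s_1$. The triad is then invertible on the whole hyperboloid. The restriction of (\ref{field}) is $\bar R=(V/4\psi)\,\bar e\times\bar e$, so $V/\psi$ is, up to a constant factor, an eigenvalue of the Einstein tensor. Its gradient $L\psi^{-2}d\psi$ is nonzero. For $s>s_1$ the norm of this gradient varies along the level surfaces, because $g^{ss}=(\nu+c\cdot n)^{-2}$. This cannot happen in a Friedmann metric. The spacetime is thus homogeneous up to $s_1$ and inhomogeneous afterwards.

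Examples of non-unique evolution in four dimensions were given in \cite{OINC,IGO}. Result 1 explains the phenomenon in 3D: the fields on later level surfaces can be chosen independently of those on earlier ones.

\section{3D Maxwell-$f(T)$ Gravity}
\label{charged}

\subsection{General Solution}

A Maxwell field couples neighbouring level surfaces, so we no longer expect a formula like (\ref{quad}). The reduction still gives the analytic solutions in terms of free data.

Take $f$ analytic and $s=T$. Write $H\cdot e=d\sigma$, so that Maxwell's equations become $\Box\sigma=0$. Put
\begin{equation}
e=p\,du+q\,dv+U\,ds,\qquad \psi\Gamma=\psi\big(\tfrac12s\,q\,du+p\,dv\big)+Z\,ds .
\label{gauge}
\end{equation}
Then (\ref{alg}) holds identically, and $\tau$ is an analytic function of $e$ and $d\sigma$. The components of $\cE\equiv\cR-(0,\tau)=0$ are
\begin{align}
\cE_{uv}=0:&\qquad \partial_uq=\partial_vp,\qquad \partial_up=\frac s2\,\partial_vq+\frac W{2\psi}\,p\times q+\frac{\tau_{uv}}\psi,
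\label{ck1}\\
\cE_{su}=0:&\qquad \partial_u\xi=\partial_s\cA_u-[\cA_u,\xi]-(0,\tau_{su}),
\label{ck2}\\
\cE_{sv}=0:&\qquad \partial_v\xi=\partial_s\cA_v-[\cA_v,\xi]-(0,\tau_{sv}).
\label{ck3}
\end{align}

Prescribe $p,q,\sigma,\partial_u\sigma$ on $u=0$ as analytic functions of $(v,s)$, and $\xi$ on $u=v=0$ as an analytic function of $s$. We require only that, at the base point $(0,0,s_0)$,
\begin{equation}
\det(p,q,U)\neq0,\qquad g^{uu}\neq0 .
\label{open}
\end{equation}
On $u=0$, equation (\ref{ck3}) is an analytic ordinary differential equation in $v$. It determines $\xi(0,v,s)$.

Next, regard the three components of $d\sigma$ as unknowns. The equation $\Box\sigma=0$ contains first derivatives of $p,q,U$, and their $u$-derivatives can be eliminated by (\ref{ck1}) and (\ref{ck2}). Since $g^{uu}\neq0$, it can then be solved for $\partial_u\sigma_u$. Together with (\ref{ck1}), (\ref{ck2}), $\partial_u\sigma_v=\partial_v\sigma_u$ and $\partial_u\sigma_s=\partial_s\sigma_u$, this is a first-order system in Cauchy--Kovalevskaya form. It has a unique local analytic solution. The relation $\partial_v\sigma_s=\partial_s\sigma_v$ is preserved by the last two equations.

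It remains to prove (\ref{ck3}) for $u\neq0$. Let $\Gamma_e$ be the Levi-Civita connection of $e$. Since $\Box\sigma=0$, equations (\ref{cons}) hold with $\Gamma_e$ in place of $\Gamma$. The right side of (\ref{bianchi}) vanishes by (\ref{alg}), and so
\begin{equation}
d\cE+[\cA,\cE]=-\big(0,\ (\Gamma-\Gamma_e)\times\tau\big).
\label{prop}
\end{equation}
The first entry of $\cE$ is $(\Gamma-\Gamma_e)\times e$, and the map $\Gamma\mapsto\Gamma\times e$ is invertible. The right side of (\ref{prop}) is therefore linear in $\cE$. We already know that $\cE=\cE_{sv}\,ds\wedge dv$. Hence (\ref{prop}) is a homogeneous linear ordinary differential equation in $u$ for $\cE_{sv}$, with zero initial value, and $\cE=0$. By (\ref{auto}) the torsion scalar equals $s$.

Conversely, section \ref{levels} brings any analytic solution with $T\neq0$ and $d\psi\neq0$ to the form (\ref{gauge}). We can also arrange $g^{uu}\neq0$. Indeed, rescaling $z_\pm$ and adding multiples of $s-s_0$ to them moves $du$ over an open set of covectors at the base point. We have shown the following.

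\result{2}{Let $f$ be analytic near $s_0$, with $\psi(s_0)\neq0$. Any analytic data $p,q,\sigma,\partial_u\sigma$ on $u=0$ and $\xi$ on $u=v=0$ that satisfy the open conditions (\ref{open}) determine a unique local analytic solution of Maxwell-$f(T)$ gravity of the form (\ref{gauge}), with $T=s$. Every analytic solution arises in this way near every point where $\psi T\neq0$ and $d\psi\neq0$.}

After subtracting the coordinate freedom there are six free functions of two variables, two more than in vacuum.

\subsection{Circularly symmetric Solutions}
\label{circ}

We turn to the setting of \cite{GSV}, now with rotation, all three Maxwell components and an unrestricted triad. Let
\begin{gather}
\hat e^0=N\,dt,\qquad \hat e^1=d\rho,\qquad \hat e^2=r\,(d\phi+\omega\,dt),\qquad g=\hat e\cdot\hat e,
\label{metric}\\
F=B\,\hat e^1\hat e^2+E_\phi\,\hat e^2\hat e^0+E_r\,\hat e^0\hat e^1,
\end{gather}
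where the product in $g$ is symmetric. The functions $N,r,\omega,B,E_\phi,E_r$ and $T$ depend only on $\rho$, and a prime means $d/d\rho$. Maxwell's equations give
\begin{equation}
E_r=\frac Qr,\qquad B=\frac{Q_B+Q\omega}{N},\qquad E_\phi=\frac{Q_\phi}{Nr},
\label{charges}
\end{equation}
with constants $Q,Q_B,Q_\phi$. Put $\alpha=N'/N$, $\beta=r'/r$ and $\gamma=r\omega'/(2N)$. The connection and curvature of $\hat e$ are
\begin{align}
\hat\Gamma&=-(\gamma\hat e^0+\beta\hat e^2)\,\bk_0-\gamma\hat e^1\,\bk_1+(\gamma\hat e^2-\alpha\hat e^0)\,\bk_2,
\label{hatG}\\
\hat R^0&=(\gamma'+2\beta\gamma)\,\hat e^0\hat e^1-(\beta'+\beta^2+\gamma^2)\,\hat e^1\hat e^2,\nonumber\\
\hat R^1&=(\alpha\beta+\gamma^2)\,\hat e^2\hat e^0,
\label{hatR}\\
\hat R^2&=(\alpha'+\alpha^2-3\gamma^2)\,\hat e^0\hat e^1+(\gamma'+2\beta\gamma)\,\hat e^1\hat e^2 .\nonumber
\end{align}

The dynamical triad is $e=\cM\hat e$, where $\cM(t,\rho,\phi)$ is an arbitrary Lorentz matrix. Since $e\to-e$ is a symmetry of the equations, we may take $\det\cM=1$. Define the flat connection $\Omega$ by $\cM^{-1}d\cM=\Omega\times{}$. Then $\Gamma=\cM(\hat\Gamma-\Omega)$, and (\ref{field}) becomes
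\begin{equation}
\psi\hat R+\psi'\,\hat e^1\wedge(\hat\Gamma-\Omega)-\tfrac14V\,\hat e\times\hat e=\hat\tau ,
\label{hatfield}
\end{equation}
where $\hat\tau$ is built from $\hat H=B\bk_0+E_\phi\bk_1+E_r\bk_2$.

The three $\hat e^2\hat e^0$ components of (\ref{hatfield}) do not contain $\Omega$. They are
\begin{gather}
E_\phi B=E_\phi E_r=0,
\label{nogo}\\
2\psi(\alpha\beta+\gamma^2)+V=\tfrac12(B^2+E_\phi^2-E_r^2).
\label{ham}
\end{gather}
Thus the no-go theorem holds for every triad.

Now let $\psi'\neq0$. Given (\ref{nogo}), the other six components determine the restriction of $\Omega$ to the surfaces of constant $\rho$:
\begin{equation}
\bar\Omega=-(\gamma_0\hat e^0+\beta_0\hat e^2)\,\bk_0+(\gamma_0\hat e^2-\alpha_0\hat e^0)\,\bk_2,
\end{equation}
where
\begin{align}
\psi'\alpha_0&=(\psi\alpha)'+\psi(\alpha^2-3\gamma^2)+\tfrac12V-\tfrac14(B^2+E_r^2-E_\phi^2),
\label{a0}\\
\psi'\beta_0&=(\psi\beta)'+\psi(\beta^2+\gamma^2)+\tfrac12V+\tfrac14(B^2+E_r^2+E_\phi^2),
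\label{b0}\\
\psi'\gamma_0&=(\psi\gamma)'+2\psi\beta\gamma-\tfrac12BE_r .
\label{g0}
\end{align}
In particular the components $\Omega_t,\Omega_\phi$ depend only on $\rho$. Flatness then requires $\Omega_t\times\Omega_\phi=0$, that is,
\begin{equation}
\alpha_0\beta_0+\gamma_0^2=0 .
\label{null}
\end{equation}
When this holds, the Lorentz matrices with the given $\bar\Omega$ are
\begin{equation}
\cM=\cM_0(\rho)\exp\big[(t\,\Omega_t+\phi\,\Omega_\phi)\times\big],
\label{M}
\end{equation}
with $\cM_0$ arbitrary.

These conditions are also sufficient. If they hold for some function $T(\rho)$, then $e=\cM\hat e$ satisfies (\ref{curv}) and (\ref{maxwell}). Identity (\ref{bianchi}) gives (\ref{alg}), and (\ref{auto}) shows that $T(\rho)$ is the torsion scalar of $e$.

Finally, the triad must be $2\pi$-periodic in $\phi$. For a nonzero vector $Y$, the map $Y\times{}$ generates a boost if $Y$ is spacelike, a null rotation if $Y$ is null, and a rotation with angular velocity $\sqrt{Y\cdot Y}$ if $Y$ is timelike. Since $\Omega_\phi=r(\gamma_0\bk_2-\beta_0\bk_0)$, there are two cases.
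\begin{itemize}
\item {\bf Case $m=0$.} Here $\beta_0=\gamma_0=0$. Condition (\ref{null}) is automatic, and $\Omega_t=-a\,\bk_2$ with $a(\rho)=N\alpha_0$. Up to $\cM_0$, the triad is $\hat e$ boosted radially with rapidity $at$.
\item {\bf Case $m=1,2,\dots$} Here $r^2(\beta_0^2-\gamma_0^2)=m^2$ and $\alpha_0=-\gamma_0^2/\beta_0$. The triad turns $m$ times relative to $\hat e$ around each circle. By continuity $m$ does not depend on $\rho$.
\end{itemize}

\result{3}{Let $g$, $F$ and $T$ be stationary and circularly symmetric as above, with $f$ and the triad arbitrary. A solution with $E_\phi\neq0$ has $E_r=B=0$. On an interval where $\psi\psi'\neq0$, the fields solve Maxwell-$f(T)$ gravity for some triad if and only if (\ref{charges}), (\ref{nogo}), (\ref{ham}) and (\ref{null}) hold. All such triads are given, up to sign, by (\ref{M}). They are single-valued exactly in the cases $m=0,1,2,\dots$ above.}

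The triads used for the solutions of \cite{GSV} have $m=0$ and $a=0$.

\subsection{Absence of magnetic and azimuthal electric fields}

Consider the case $m=0$, with $B=E_\phi=0$ and $r'\neq0$. We call the triad stationary if time translations act on it by constant Lorentz transformations. By (\ref{M}) this means that $a\cM_0\bk_2$ is a constant vector, so $a$ is constant. We assume this from now on, and take $\cM_0=1$.

Subtracting half of (\ref{ham}) from (\ref{b0}) gives $(\psi r'/N)'=0$. After rescaling $t$, and reflecting $\rho$ if necessary, we have $\psi r'=N$. Equation (\ref{g0}) gives $\psi\gamma r^2=J/2$ with constant $J$. Hence $\omega=-J/(2r^2)$ up to a rigid rotation, and $B=0$ requires $QJ=0$.

Use $r$ as the coordinate and put $A=N^2$. Equation (\ref{ham}) becomes
\begin{equation}
A_r=-\psi\Big(rV+\frac{Q^2}{2r}\Big)-\frac{J^2}{2r^3}.
\label{Ar}
\end{equation}
In (\ref{a0}) we have $(\psi\alpha)'+\psi\alpha^2=A_{rr}/(2\psi)$ and $\psi'\alpha_0=a\psi_r/\psi$. Inserting the derivative of (\ref{Ar}) and using $V_r=T\psi_r$, we find that (\ref{a0}) reduces to
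\begin{equation}
\psi_r\Big(W+\frac{2a}r+\frac{Q^2}{2r^2}\Big)=0 .
\end{equation}
The solution for arbitrary $f$ is therefore
\begin{gather}
W(T)=-\frac{2a}{r}-\frac{Q^2}{2r^2},\qquad
A(r)=\int^r\Big[\psi\,(\psi rT+2a)-\frac{J^2}{2r^3}\Big]dr,\qquad QJ=0,
\label{sol1}\\
e^0\pm e^1=\exp(\pm at)\Big(\sqrt A\,dt\pm\frac{\psi\,dr}{\sqrt A}\Big),\qquad
e^2=r\Big(d\phi-\frac{J\,dt}{2r^2}\Big),\qquad F=\frac Qr\,e^0e^1 .
\label{sol2}
\end{gather}
The first equation is algebraic and determines $T(r)$.

As a direct check, (\ref{T}) gives for this triad the torsion scalar
\begin{equation}
2\big[(\alpha-\alpha_0)\beta+\gamma^2\big]=\frac{A_r}{\psi^2r}-\frac{2a}{\psi r}+\frac{J^2}{2\psi^2r^4}=T .
\label{check}
\end{equation}
So (\ref{sol1}), (\ref{sol2}) is a solution even where $\psi_r$ vanishes.

\subsection{Horizons and singularities}

The torsion tensor is a physical field in this theory, and finiteness of $T$ alone does not make it regular. Consider any solution of Result 3 with a non-degenerate bifurcate horizon at $\rho=0$. Then
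\[
N=\kappa_H\rho+O(\rho^3),\qquad r=r_H+O(\rho^2),\qquad \omega=\omega_H+O(\rho^2),
\]
with the corresponding expansions for the derivatives, where $\kappa_H\neq0$ is the surface gravity. On $t=0$ the frame $\hat e$ extends continuously to the bifurcation circle, and the generator $\chi=\partial_t-\omega_H\partial_\phi$ vanishes there.

If the torsion is bounded near the circle, so is the contorsion $\hat\Gamma-\Omega$. Its value on $\chi$ must then tend to zero. From (\ref{hatG}) we have $\hat\Gamma(\chi)\to-\kappa_H\bk_2$, so $\Omega(\chi)$ tends to this spacelike vector. For $m\geq1$ this is impossible, because $\Omega(\chi)$ is a multiple of the timelike vector $\Omega_\phi$. For $m=0$ we have $\Omega(\chi)=-a\bk_2$. Bounded torsion therefore requires
\begin{equation}
m=0,\qquad a=\kappa_H\ \text{ at the horizon}.
\label{reg}
\end{equation}

For the family (\ref{sol1}) the surface gravity is $A_r/(2\psi)$ at $r_H$. Condition (\ref{reg}) and the first equation of (\ref{sol1}) then give
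\begin{equation}
J^2=2\psi_H^2T_H\,r_H^4,\qquad a=-\frac{r_H}2\,W(T_H)-\frac{Q^2}{4r_H}.
\label{param}
\end{equation}
We now show that these values do give regular black holes. Assume that there is a $T_0>0$ with
\begin{equation}
W(T_0)=0,\qquad \psi>0\ \text{ and }\ W_T>0\ \text{ on }[0,T_0].
\label{hyp}
\end{equation}
This holds in General Relativity with $\Lambda<0$, and so also for every $f$ that is small enough in $C^2$. Choose $r_H>0$, $T_H\in[0,T_0)$ and $Q$ such that $QT_H=0$ and the value of $a$ in (\ref{param}) is positive. Fix $J$ by (\ref{param}), and let the integral in (\ref{sol1}) start at $r_H$.

\paragraph{The exterior.} As $r$ goes from $r_H$ to infinity, $-2a/r-Q^2/(2r^2)$ increases from $W(T_H)$ to $0$. Hence $T(r)$ is smooth and increases from $T_H$ to $T_0$. It also extends smoothly to slightly smaller $r$. Since $(\psi^2T)_T=\psi W_T>0$, we have $\psi^2Tr^4\geq J^2/2$ for $r\geq r_H$. Therefore $A_r\geq2a\psi>0$, and the exterior contains no singularity and no further zero of $A$.

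\paragraph{Infinity.} For large $r$ we have $T=T_0+O(r^{-1})$, $T_r=O(r^{-2})$ and $A=\frac12\psi(T_0)^2T_0r^2+O(r)$. It follows that
\[
\alpha\beta=\frac{A_r}{2\psi^2r},\qquad \beta'+\beta^2=\frac{1}{2r}\Big(\frac A{\psi^2}\Big)_r,\qquad \alpha'+\alpha^2=\frac1{2\psi}\Big(\frac{A_r}\psi\Big)_r
\]
all tend to $T_0/2$, while $\gamma$ and $\gamma'+2\beta\gamma=-\psi'\gamma/\psi$ tend to zero. By (\ref{hatR}), the curvature tends to that of anti-de Sitter space with cosmological constant $-T_0/2$.

\paragraph{The horizon.} Let $dr_*=\psi\,dr/A$, $x^\pm=\exp[a(r_*\pm t)]$ and $\tilde\phi=\phi+\omega_Ht$. Since $A_r(r_H)=2a\psi_H$, the function $\psi/A-1/[2a(r-r_H)]$ is smooth at $r_H$. So $x^+x^-$ is $r-r_H$ times a smooth positive function, and $r$ is a smooth function of $x^+x^-$. The triad becomes
\begin{equation}
e^0\pm e^1=\pm\frac1a\sqrt{\frac A{x^+x^-}}\;dx^\pm,\qquad
e^2=r\Big[d\tilde\phi+\frac{\omega-\omega_H}{2a\,x^+x^-}\,(x^-dx^+-x^+dx^-)\Big].
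\end{equation}
Both quotients are smooth, and $A/(x^+x^-)$ is positive. Hence the triad is smooth and invertible across $x^+x^-=0$, including the circle $x^\pm=0$, and $F$ is smooth too. The substitution that verifies the field equations is algebraic and does not depend on the sign of $A$, so they hold on both sides of the horizon.

\result{4}{Let $f$ satisfy (\ref{hyp}). Equations (\ref{sol1}), (\ref{sol2}) and (\ref{param}) give a static charged black hole ($T_H=J=0$) for every $r_H>0$ and $Q^2<2L(0)\,r_H^2$. They give a rotating neutral black hole ($Q=0$) for every $r_H>0$ and $0<T_H<T_0$. In both families the triad and the Maxwell field are smooth in the exterior and across the whole bifurcate horizon, the surface gravity equals $a$, and the curvature tends to that of anti-de Sitter space at infinity.}

\subsection{Comparison with the BTZ-like solutions}

For the ultraviolet modification $f=\lambda T^2$ studied in \cite{GSV}, equation (\ref{sol1}) gives, on the branch connected to General Relativity,
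\begin{equation}
T=\frac{P-1}{6\lambda},\qquad \psi=\frac{2+P}3,\qquad
P=\sqrt{1-24\lambda\Lambda-\frac{24\lambda a}{r}-\frac{6\lambda Q^2}{r^2}},
\end{equation}
and the integral for $A$ is elementary. Since $W_T=1+6\lambda T$ and $\psi=(2+W_T)/3$, condition (\ref{hyp}) holds whenever $\Lambda<0$ and $24\lambda\Lambda<1$. The regular static black holes have $a=-\Lambda r_H-Q^2/(4r_H)$.

The solutions of \cite{GSV} with a radial electric field are the members of (\ref{sol1}) with $a=J=0$. By (\ref{reg}), their torsion is unbounded at the bifurcation circle of every non-degenerate horizon, even though the metric and $T$ are regular there.

The constant $a$ changes the metric as well as the triad. By (\ref{check}) and (\ref{sol1}), the curvature eigenvalue $\alpha\beta+\gamma^2$ in (\ref{hatR}) satisfies
\begin{equation}
2(\alpha\beta+\gamma^2)=T+\frac{2a}{\psi r}
=T_0+\left.\frac{4T f_{TT}}{\psi\,W_T}\right|_{T_0}\frac ar+O(r^{-2}).
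\end{equation}
Here $2\pi r$ is the length of the symmetry circles, so the $1/r$ term is an invariant. It is absent for $a=0$. If $f_{TT}(T_0)\neq0$, the black holes of Result 4 are therefore different from those of \cite{GSV}, and the neutral ones do not have constant curvature. In particular, the Birkhoff theorem of \cite{FF11} does not extend beyond the triads for which it was derived.

\section{Final Remarks}
\label{final}

Vacuum $f(T)$ gravity in three dimensions is solvable for every $f$, although it has local degrees of freedom. Where it differs from General Relativity, it consists of independent chiral models on the level surfaces of $T$. The same structure gives the general analytic solution with a Maxwell field. It also shows that the vacuum evolution is undetermined whenever these surfaces are spacelike.

With stationarity and circular symmetry, the possible triads are labelled by a winding number, and the no-go theorem for the azimuthal electric field holds for all of them. Bounded torsion at a bifurcate horizon excludes the diagonal triad. It selects a boost whose rate equals the surface gravity, and this boost leads to new black-hole metrics.

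Results 1 and 2 are local, and we have excluded points where $1+f_T=0$. The general charged solution assumes analyticity and is given by convergent power series, not in closed form. When $a$, the charge and the rotation are all nonzero, we have reduced the problem to ordinary differential equations but have not integrated them. The new black holes approach anti-de Sitter space more slowly than the known ones, and we have not studied their mass, thermodynamics or stability.

\appendix

\section{Variation of the action}
\label{appA}

Write $\Gamma^a=\Gamma^a{}_b\,e^b$, and let $I_1=\Gamma_{ab}\Gamma^{ab}$, $I_2=\Gamma_{ab}\Gamma^{ba}$ and $I_3=(\Gamma^a{}_a)^2$. By (\ref{LC}) the torsion has components $T_{amn}=\epsilon_{abm}\Gamma^b{}_n-\epsilon_{abn}\Gamma^b{}_m$. Contracting the $\epsilon$ symbols gives
\[
T^{abc}T_{abc}=2I_1+2I_3,\qquad T^{abc}T_{cba}=I_1-3I_3,\qquad T^a{}_{ac}T_b{}^{bc}=I_1-I_2 .
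\]
Hence
\[
T=\tfrac14T^{abc}T_{abc}+\tfrac12T^{abc}T_{cba}-T^a{}_{ac}T_b{}^{bc}=I_2-I_3,
\]
which is (\ref{T}).

By (\ref{LC}) we can also write $T\,\vol=2\,\Gamma\cdot de+e\cdot(\Gamma\times\Gamma)$. This expression is stationary under variations of $\Gamma$, again by (\ref{LC}), so only the explicit $e$ has to be varied. We have $\delta(L\,\vol)=\psi\,\delta(T\,\vol)-V\,\delta\vol$ and $\delta\vol=\frac12\delta e\cdot(e\times e)$. Up to an exact form, therefore,
\begin{equation}
\delta(L\,\vol)=2\,\delta e\cdot\Big[d(\psi\Gamma)+\tfrac12\psi\,\Gamma\times\Gamma-\tfrac14V\,e\times e\Big].
\label{var1}
\end{equation}

The Maxwell term is $-\frac12(H\cdot H)\,\vol$. At fixed $F$ we have $\frac12\delta H\cdot(e\times e)=-H\cdot(\delta e\times e)$. Multiplying on the left by $H\cdot e$ gives
\[
(H\cdot\delta H)\,\vol=\delta e\cdot\big[(H\cdot e)\,(e\times H)\big]=\delta e\cdot\big[HF-\tfrac12(H\cdot H)\,e\times e\big].
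\]
So the Maxwell term varies by $-2\,\delta e\cdot\tau$. Adding this to (\ref{var1}) gives (\ref{field}). Since $H\cdot e$ is the Hodge dual of $F$, equations (\ref{maxwell}) are the usual Maxwell equations.

\section{Verification of the inhomogeneous family}
\label{appB}

For vectors $x,y$ orthogonal to $n$ we have
\[
(n\times x)\times y=-(x\cdot y)\,n,\qquad (n\times x)\times n=x,\qquad (n\times x)\times(n\times y)=x\times y .
\]
For the forms (\ref{ex1}) these give $\bar\Gamma\times\bar e=0$ and $\bar\Gamma\times\bar\Gamma=s^2\,\bar e\times\bar e$, which is (\ref{alg}). Also $\bar d\bar e=0$ and $\bar d\bar\Gamma=(s/b)\,\bar e\times\bar e$, which is (\ref{leaf}).

Put $\zeta=sb$, so that $1+\zeta=-L/W\neq0$, and let a dot denote $d/ds$. From $V=W-T\psi$ we get the first identity below. Differentiating it, with $\dot V=-2s^2\dot\psi$, gives the second:
\begin{equation}
Vb^2=2\psi\zeta(2+\zeta),\qquad (1+\zeta)\,\frac{d(\psi\zeta)}{ds}=\tfrac12Vb\,\dot b .
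\label{ids}
\end{equation}
Now insert (\ref{ex2}), in the form $U=\nu n-\zeta(c\cdot n)n+(1+\zeta)c$. The left side of the first equation of (\ref{lin2}) is
\[
\nu(1+\zeta)\,dn+\Big[\frac{Vb^2}{2\psi}-\zeta(2+\zeta)\Big](c\cdot dn)\,n=\dot b\,dn=\partial_s\bar e .
\]
The left side of the second is
\[
\tfrac12Vb\,\big[dn\times c+\zeta\,dn\times c_\perp-dn\times U\big]=\tfrac12Vb\,\nu\;n\times dn .
\]
By (\ref{ids}) this equals $\partial_s(\psi\bar\Gamma)$, as required.

\begin{thebibliography}{99}

\bibitem{AT} A.~Ach\'ucarro and P.~K.~Townsend, \emph{A Chern-Simons action for three-dimensional anti-de Sitter supergravity theories}, Phys.\ Lett.\ B \textbf{180}, 89 (1986).

\bibitem{Witten} E.~Witten, \emph{2+1 dimensional gravity as an exactly soluble system}, Nucl.\ Phys.\ B \textbf{311}, 46 (1988).

\bibitem{BTZ} M.~Ba\~nados, C.~Teitelboim and J.~Zanelli, \emph{The black hole in three-dimensional space-time}, Phys.\ Rev.\ Lett.\ \textbf{69}, 1849 (1992).

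\bibitem{HS} K.~Hayashi and T.~Shirafuji, \emph{New General Relativity}, Phys.\ Rev.\ D \textbf{19}, 3524 (1979).

\bibitem{Kawai} T.~Kawai, \emph{Teleparallel theory of (2+1)-dimensional gravity}, Phys.\ Rev.\ D \textbf{48}, 5668 (1993).

\bibitem{FF07} R.~Ferraro and F.~Fiorini, \emph{Modified teleparallel gravity: Inflation without inflaton}, Phys.\ Rev.\ D \textbf{75}, 084031 (2007).

\bibitem{FF11} R.~Ferraro and F.~Fiorini, \emph{Spherically symmetric static spacetimes in vacuum $f(T)$ gravity}, Phys.\ Rev.\ D \textbf{84}, 083518 (2011), arXiv:1109.4209.

\bibitem{GSV} P.~A.~Gonz\'alez, E.~N.~Saridakis and Y.~V\'asquez, \emph{Circularly symmetric solutions in three-dimensional Teleparallel, $f(T)$ and Maxwell-$f(T)$ gravity}, JHEP \textbf{07}, 053 (2012), arXiv:1110.4024.

\bibitem{Cataldo} M.~Cataldo, \emph{Azimuthal electric field in a static rotationally symmetric (2+1)-dimensional space-time}, Phys.\ Lett.\ B \textbf{529}, 143 (2002).

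\bibitem{CGSV} S.~Capozziello, P.~A.~Gonz\'alez, E.~N.~Saridakis and Y.~V\'asquez, \emph{Exact charged black-hole solutions in $D$-dimensional $f(T)$ gravity: torsion vs curvature analysis}, JHEP \textbf{02}, 039 (2013), arXiv:1210.1098.

\bibitem{NC} G.~G.~L.~Nashed and S.~Capozziello, \emph{Charged Anti-de Sitter BTZ black holes in Maxwell-$f(T)$ gravity}, arXiv:1710.06620.

\bibitem{NS} G.~G.~L.~Nashed and E.~N.~Saridakis, \emph{Rotating AdS black holes in Maxwell-$f(T)$ gravity}, arXiv:1811.03658.

\bibitem{AGGH} A.~Awad, A.~Golovnev, M.-J.~Guzm\'an and W.~El Hanafy, \emph{Revisiting diagonal tetrads: New Black Hole solutions in $f(T)$ gravity}, arXiv:2207.00059.

\bibitem{Azreg} M.~Azreg-A\"inou, \emph{Cylindrically symmetric static $n$-dimensional (un)charged (anti-)de Sitter black holes in generic $f(T)$ gravity}, arXiv:1908.04995.

\bibitem{LMM} M.~Li, R.-X.~Miao and Y.-G.~Miao, \emph{Degrees of freedom of $f(T)$ gravity}, JHEP \textbf{07}, 108 (2011), arXiv:1105.5934.

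\bibitem{BN} M.~Blagojevi\'c and J.~M.~Nester, \emph{Local symmetries and physical degrees of freedom in $f(T)$ gravity: A Dirac Hamiltonian constraint analysis}, arXiv:2006.15303.

\bibitem{OINC} Y.~C.~Ong, K.~Izumi, J.~M.~Nester and P.~Chen, \emph{Problems with propagation and time evolution in $f(T)$ gravity}, arXiv:1303.0993.

\bibitem{IGO} K.~Izumi, J.-A.~Gu and Y.~C.~Ong, \emph{Acausality and nonunique evolution in generalized teleparallel gravity}, arXiv:1309.6461.

\bibitem{GG} A.~Golovnev and M.-J.~Guzm\'an, \emph{Bianchi identities in $f(T)$ gravity: Paving the way to confrontation with astrophysics}, arXiv:2006.08507.

\bibitem{Nirenberg} L.~Nirenberg, \emph{A complex Frobenius theorem}, in Seminars on Analytic Functions I, Institute for Advanced Study, Princeton (1957), p.~172.

\bibitem{ZM} V.~E.~Zakharov and A.~V.~Mikhailov, \emph{Relativistically invariant two-dimensional models of field theory which are integrable by means of the inverse scattering problem method}, Sov.\ Phys.\ JETP \textbf{47}, 1017 (1978).

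\bibitem{Nappi} C.~R.~Nappi, \emph{Some properties of an analog of the chiral model}, Phys.\ Rev.\ D \textbf{21}, 418 (1980).

\bibitem{Pohlmeyer} K.~Pohlmeyer, \emph{Integrable Hamiltonian systems and interactions through quadratic constraints}, Commun.\ Math.\ Phys.\ \textbf{46}, 207 (1976).

\bibitem{HJKP} M.~Hohmann, L.~J\"arv, M.~Kr\v s\v s\'ak and C.~Pfeifer, \emph{Modified teleparallel theories of gravity in symmetric spacetimes}, arXiv:1901.05472.

\bibitem{Stephani} H.~Stephani, \emph{\"Uber L\"osungen der Einsteinschen Feldgleichungen, die sich in einen f\"unfdimensionalen flachen Raum einbetten lassen}, Commun.\ Math.\ Phys.\ \textbf{4}, 137 (1967).

\end{thebibliography}
\end{document}
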